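# A short proof of algebraicity for CR mappings between algebraic Cauchy–Riemann manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Sharipov–Sukhov algebraicity theorem for CR mappings of class $C^1$ by considering a submanifold of maximal dimension on which all derivatives of the mapping are algebraic. The same device gives their separate algebraicity principle for families of curves.

## 1. Introduction

By a theorem of Webster [W], local biholomorphisms between Levi-nondegenerate real algebraic hypersurfaces are algebraic. Sharipov and Sukhov [SS] extended this to CR mappings of class $C^1$ between manifolds of arbitrary dimensions and codimensions (Theorem 1 below). They quote the holomorphic extension of the mapping from earlier work, prove algebraicity on Segre surfaces, construct families of curves in these surfaces, and apply a curved separate algebraicity principle (Theorem 2). Later proofs cover more general situations. They use the Segre sets and the rank criterion of Baouendi, Ebenfelt and Rothschild ([BER1], [Z]; see also [L2]), or an orbit theorem together with separate algebraicity [M2].

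Here these constructions are replaced by one short argument, Lemma 4.2. In the complexification of the source manifold, take a submanifold of maximal dimension on which all derivatives of the mapping are algebraic. The CR fields and their conjugates are tangent to it, since otherwise it could be enlarged. Their brackets are then tangent too, so the submanifold is open. We need no Segre sets, orbit theorem or separate algebraicity theorem. The Boggess–Polking and edge-of-the-wedge theorems are used only to pass from $C^1$ to real analytic mappings.

Several ideas are borrowed. Section 3 is the standard reflection argument (compare [W], [BJT], [SS], [L1]). Transporting all derivatives along Segre varieties comes from [BER1], and the two foliations of the complexification appear in [M1]. The choice of a manifold of maximal dimension is Krener's device in control theory [K]. Our contribution is to apply maximality to the algebraicity property itself, so that no chain of Segre varieties has to be constructed or studied.

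Section 2 contains the definitions and statements. Theorem 1 is proved in Sections 3 and 4, independently of Theorem 2. Section 5 proves Theorem 2 by the same method.

## 2. The results

A holomorphic function on a domain in $\mathbb C^m$ is *algebraic* if it is algebraic over the field of rational functions. A holomorphic mapping is algebraic if its components are, or equivalently if its graph lies in an irreducible $m$-dimensional algebraic variety. Algebraicity is preserved by arithmetic operations, differentiation, composition and the implicit function theorem [BER2, Ch. V]. By the identity theorem, it can be checked on any non-empty open subset of the domain.

A *generic real algebraic manifold* of codimension $d\ge1$ in a domain $\Omega\subset\mathbb C^n$ is a set
$$
M=\{z\in\Omega:\ \rho(z,\bar z)=0\},\qquad \rho=(\rho_1,\dots,\rho_d),
\tag{2.1}
$$
where the $\rho_j$ are real polynomials with $\bar\partial\rho_1\wedge\dots\wedge\bar\partial\rho_d\ne0$. Its *Levi form* at $p$ is the $\mathbb C^d$-valued form
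$$
L_p(u,v)=\sum_{\nu,\mu}\frac{\partial^2\rho}{\partial z_\nu\partial\bar z_\mu}(p)\,u_\nu\bar v_\mu
\tag{2.2}
$$
on the complex tangent space $T^c_pM$. The *Levi cone* is the convex hull of the vectors $L_p(u,u)$. It is *non-degenerate* if it has interior points in $\mathbb R^d$.

Let $M'\subset\mathbb C^{n'}$ be a second such manifold, with corresponding data $\rho'$, $d'$, $L'$. Given a hermitian product on $\mathbb C^{n'}$, the *Levi operators* $L^j_{p'}$ on $T^c_{p'}M'$ are defined by writing the $j$-th component of $L'_{p'}(u,v)$ as $\langle L^j_{p'}u,v\rangle$. A $C^1$ mapping is *CR* if its differential is complex linear on complex tangent spaces. For continuous functions, the tangential Cauchy–Riemann equations are understood in the sense of distributions.

**Theorem 1** ([SS]). *Let $M\subset\mathbb C^n$ and $M'\subset\mathbb C^{n'}$ be generic real algebraic manifolds, let $U\subset M$ be open, and let $F:U\to M'$ be a CR mapping of class $C^1$. Suppose that the Levi cone of $M$ at a point $p\in U$ is non-degenerate and that*
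$$
\sum_{j=1}^{d'}L^j_{p'}\bigl(dF_p(T^c_pM)\bigr)=T^c_{p'}M',\qquad p'=F(p).
\tag{2.3}
$$
*Then near $p$ the mapping $F$ is the restriction of an algebraic holomorphic mapping. Thus it extends to an algebraic mapping of the whole of $\mathbb C^n$, in the sense that its graph near $p$ lies in an irreducible $n$-dimensional algebraic variety $Z\subset\mathbb C^{n+n'}$.*

The conclusion concerns the germ of $F$ at $p$, as does the proof in [SS], where $U$ is shrunk. At the end of Section 4 we show that the entire graph lies in $Z$ if $U$ is connected and the Levi cone is non-degenerate throughout $U$. We also show by an example that connectedness alone does not suffice.

Passing to orthogonal complements, we can restate (2.3) as follows:
$$
u\in T^c_{p'}M',\quad L'_{p'}(dF_pv,u)=0\ \text{ for all }v\in T^c_pM\quad\Longrightarrow\quad u=0.
\tag{2.4}
$$
For a CR diffeomorphism this says that the Levi form of $M'$ is non-degenerate. We therefore recover the corollary in [SS].

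**Corollary.** *A CR diffeomorphism of class $C^1$ between connected generic real algebraic manifolds in $\mathbb C^n$, whose Levi forms and Levi cones are non-degenerate, extends to an algebraic mapping.*

By a *nonsingular algebraic family of curves* in a domain $D\subset\mathbb C^n$ we mean an algebraic local biholomorphism $z=\Phi(c,t)$ of a domain in $\mathbb C^{n-1}\times\mathbb C$ onto $D$. Its curves are given by $c=\mathrm{const}$. We say that $n$ such families are *in general position* if their tangent vectors $\partial\Phi/\partial t$ are linearly independent at each point of $D$.

**Theorem 2** ([SS]). *Let $n$ nonsingular algebraic families of curves in $D\subset\mathbb C^n$ be in general position. If a holomorphic function $f$ on $D$ is algebraic in $t$ along every curve of each family, then $f$ is algebraic.*

For coordinate lines this is the classical separate algebraicity theorem [BM]. That special case shows that it suffices to assume each $\Phi$ algebraic in $c$ and in $t$ separately, as in [SS].

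## 3. Two coordinate systems and the reflection equations

We use two classical extension theorems.

**Theorem A** (Boggess–Polking [BP]). *Suppose that the Levi cone of $M$ at $p$ is non-degenerate, and let $U$ be a neighborhood of $p$ in $M$. There are a neighborhood $\Omega_0$ of $p$ in $\mathbb C^n$ and a non-empty open convex cone $\Gamma\subset\mathbb R^d$ such that every continuous CR function on $U$ extends holomorphically to*
$$
W=\{z\in\Omega_0:\ \rho(z,\bar z)\in\Gamma\},
$$
*continuously up to $M\cap\Omega_0$.*

**Theorem B** (edge of the wedge, see [R]). *Let $C\subset\mathbb R^N$ be a non-empty open convex cone, and put*
$$
W^\pm=\{\xi+i\eta\in\mathbb C^N:\ |\xi|<\varepsilon,\ |\eta|<\varepsilon,\ \pm\eta\in C\}.
$$
*Suppose that a continuous function on the edge $\{|\xi|<\varepsilon\}\subset\mathbb R^N$ has holomorphic extensions to $W^+$ and $W^-$, continuous up to the edge. Then near $0$ the function and both extensions are restrictions of one holomorphic function.*

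Assume the hypotheses of Theorem 1, with $p=0$ and $F(p)=0$. Put $k=n-d$ and $N=2n-d$. Everything in this section takes place near the origin.

Write $M$ as a graph over $T_0M$. The implicit function theorem gives an algebraic mapping
$$
h:(\mathbb C^N,0)\to(\mathbb C^n,0)
$$
whose restriction to $\mathbb R^N$ parametrizes $M$. We denote the variable in $\mathbb C^N$ by $\tau$. For a holomorphic mapping $g$ we put $g^*(\tau)=\overline{g(\bar\tau)}$. Thus $g^*=\bar g$ on $\mathbb R^N$, and $\rho(h,h^*)\equiv0$.

Since $M$ is generic, $h$ is a submersion. Choose linear functions $w=(w_1,\dots,w_k)$ such that $(h,w)$ is a coordinate system on $\mathbb C^N$. Then $(h^*,w^*)$ is another one, and both are algebraic. Consider the coordinate fields
$$
T_q=\frac{\partial}{\partial w_q^*}\ \text{ of the system }(h^*,w^*),\qquad
T_q^*=\frac{\partial}{\partial w_q}\ \text{ of the system }(h,w),\qquad q=1,\dots,k.
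$$
They satisfy $T_qh^*=0$ and $T_q^*h=0$. Hence on $\mathbb R^N\cong M$ they are mutually conjugate bases of the tangent fields of types $(1,0)$ and $(0,1)$. In particular, these $2k$ fields are linearly independent, and the vectors $v_q=T_qh(0)$ form a basis of $T^c_0M$.

Put $f=F\circ h$ on $\mathbb R^N$, and let $Df$ be its Jacobian matrix in $\tau$. The Cauchy–Riemann equations read $T_q^*f=0$, or $T_q\bar f=0$. They say that $Df$ vanishes on the kernel of $Dh$, so
$$
Df=A\,Dh
\tag{3.1}
$$
with a continuous matrix $A$. Here $A(0)$ is the complex linear extension of $dF_0$, whence $T_qf(0)=dF_0v_q$.

The columns of $A$ are obtained by applying to $f$ the coordinate fields $\partial/\partial h_\nu$ of the system $(h,w)$, regarded as complex vector fields on $\mathbb R^N$. These commute with the $T_q^*$, so $T_q^*A=0$ in the sense of distributions. Thus the entries of $A$ are continuous CR functions.

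**Lemma 3.1.** *There is an algebraic mapping $R$, defined near $(0,0,Df(0))$, such that $\bar f=R(\tau,f,Df)$ near $0$ in $\mathbb R^N$.*

*Proof.* Apply $T_q$ to $\rho'(f,\bar f)=0$. We see that $\omega=\overline{f(\tau)}$ solves the system
$$
\rho'(f,\omega)=0,\qquad
\sum_\nu\frac{\partial\rho'}{\partial z'_\nu}(f,\omega)\,T_qf_\nu=0,\quad q=1,\dots,k.
\tag{3.2}
$$
The left sides are algebraic functions of $\tau,f,Df,\omega$, regarded as independent variables. Let $\bar u$ lie in the kernel of their Jacobian with respect to $\omega$ at $(0,0,Df(0),0)$. The first group of equations gives $u\in T^c_0M'$. The second gives $L'_0(dF_0v_q,u)=0$ for all $q$. By (2.4), $u=0$.

The Jacobian therefore has rank $n'$. Choose $n'$ scalar equations with invertible Jacobian and solve them for $\omega$ by the implicit function theorem. ∎

**Lemma 3.2.** *The mapping $f$ extends holomorphically to a neighborhood of $0$ in $\mathbb C^N$.*

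*Proof.* Take $W$ and $\Gamma$ from Theorem A, and write $\tau=\xi+i\eta$. The mapping $\tau\mapsto\rho(h(\tau),\overline{h(\tau)})$ is a submersion into $\mathbb R^d$ and vanishes for $\eta=0$. It therefore equals $G(\tau)\eta$, where $G$ is a continuous real matrix and $G(0)$ is surjective. Choose $\eta_0\ne0$ with $G(0)\eta_0\in\Gamma$. If $C$ is a narrow cone around $\eta_0$ and $\varepsilon$ is small, then $h(W^+)\subset W$.

Consequently $f$ and $A$ extend holomorphically to $W^+$, continuously up to the edge. By Lemma 3.1 and (3.1), for small $\varepsilon$ the mapping $R(\tau,f,A\,Dh)$ extends $\bar f$ to $W^+$. The mapping $f^*$ extends $\bar f$ to $W^-$. By Theorem B, $\bar f$ is real analytic near $0$, and hence so is $f$. ∎

The identities obtained on $\mathbb R^N$, and their conjugates, now hold in a ball $V\subset\mathbb C^N$ centered at $0$:
$$
T_q^*f=0,\qquad T_qf^*=0,
\tag{3.3}
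$$
$$
f^*=R(\tau,f,Df),\qquad f=R^*(\tau,f^*,Df^*).
\tag{3.4}
$$
We take $V$ so small that both coordinate systems are defined on it.

## 4. Geometry of admissible manifolds

We first record the usual relation between brackets and the Levi form.

**Lemma 4.1.** *If $V$ is small enough, the fields $T_q$, $T_q^*$ and $[T_q,T_r^*]$ span $\mathbb C^N$ at every point of $V$.*

*Proof.* It suffices to check this at $0$. For a tangent vector $X$ at $0$, put $\theta(X)=\rho_z(0)\,Xh\in\mathbb C^d$, where $\rho_z=(\partial\rho_j/\partial z_\nu)$. Applying $T_q$ to $\rho(h,h^*)=0$ gives
$$
\rho_z(h,h^*)\,T_qh=0.
\tag{4.1}
$$
Thus $\theta$ annihilates the $2k$ independent vectors $T_q$, $T_q^*$. Now apply $T_r^*$ to (4.1). Since $T_r^*h^*(0)=\bar v_r$ and $[T_q,T_r^*]h=-T_r^*T_qh$, we get
$$
\theta([T_q,T_r^*])=L_0(v_q,v_r).
$$
The complex span of these vectors contains the Levi cone, so it is $\mathbb C^d$. As $2k+d=N$, the lemma follows. ∎

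Let $\gamma$ be an algebraic embedding of a ball in $\mathbb C^m$ into $V$. We call the manifold $S$ parametrized by $\gamma$ *admissible for $f$* if
$$
(\partial^\alpha f)\circ\gamma\quad\text{is algebraic for every multi-index }\alpha,\ |\alpha|\ge0.
$$
By the chain rule, the derivatives may be taken in any algebraic coordinate system. Every point is admissible, with $m=0$. We do not require $S$ to pass through the origin.

**Lemma 4.2.** *The mapping $f$ is algebraic.*

*Proof.* Differentiating (3.4) expresses each derivative of $f^*$, throughout $V$, as an algebraic function of $\tau$ and finitely many derivatives of $f$, and conversely. Hence $f$ and $f^*$ have the same admissible manifolds. Let $S$ be one of maximal dimension $m$, parametrized by $\gamma$.

Suppose that $T_q^*$ is not tangent to $S$ at some point $\gamma(s_0)$. In the coordinates $(h,w)$ this field is a constant vector $e$, and
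$$
\tilde\gamma(s,\lambda)=\gamma(s)+\lambda e
\tag{4.2}
$$
is an algebraic embedding of a small ball around $(s_0,0)$ in $\mathbb C^{m+1}$. By (3.3), $f$ and all its derivatives in these coordinates are constant in the direction $e$. Therefore
$$
(\partial^\alpha f)(\tilde\gamma(s,\lambda))=(\partial^\alpha f)(\gamma(s))
$$
is algebraic for every $\alpha$. This contradicts the maximality of $m$.

So every $T_q^*$ is tangent to $S$ at all its points. The same argument, with $f^*$ and the coordinates $(h^*,w^*)$, applies to every $T_q$. Brackets of fields tangent to $S$ are tangent to $S$, and Lemma 4.1 gives $m=N$. Thus $S$ is open, and $f=(f\circ\gamma)\circ\gamma^{-1}$ is algebraic on $S$, hence on $V$. ∎

By (3.3), in the coordinates $(h,w)$ the mapping $f$ does not depend on $w$ near $0$. Hence $f=\tilde F\circ h$, where $\tilde F$ is algebraic near $0$ in $\mathbb C^n$. Restricting to $\mathbb R^N$ gives $F=\tilde F$ on $M$ near $p$. **This proves Theorem 1.**

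The rest of this section concerns the graph of $F$ away from $p$.

**Remark.** Suppose that $U$ is connected and that the Levi cone is non-degenerate at all its points. Then the entire graph of $F$ lies in $Z$.

Indeed, let $P$ be a polynomial vanishing on $Z$, and let $E\subset U$ be the interior of the zero set of the CR function $g=P(z,F(z))$. Then $p\in E$. At a limit point $a\in U$ of $E$, parametrize $M$ by a mapping $h$ as in Section 3. As in Lemma 3.2, $g\circ h$ extends to a connected wedge $W^+$, and it vanishes on an open part of the edge. Apply Theorem B there, with the zero function on the opposite wedge. The extension vanishes identically, so $a\in E$. Hence $E=U$.

**Example.** Connectedness of $U$ alone is not enough. In $\mathbb C^2$, with coordinates $(x,y)$, take the generic hypersurfaces
$$
U=M=\{\operatorname{Im}y=|x|^2\operatorname{Re}y\},\qquad
M'=\{(1-|x|^4)\operatorname{Im}y=2|x|^2\operatorname{Re}y\}.
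$$
Define $F$ on the connected manifold $M$ by
$$
F=(x,\,y^2)\ \text{ for }\operatorname{Re}y\ge0,\qquad
F=(x+y^2e^y,\,0)\ \text{ for }\operatorname{Re}y\le0.
$$
On $M$ we have $y=(1+i|x|^2)\operatorname{Re}y$, and it follows that $F(M)\subset M'$. The two pieces meet along $y=0$, where they agree to first order, so $F$ is a CR mapping of class $C^1$. At $p=F(p)=(0,1)$ both Levi forms are nonzero and $F$ is a local biholomorphism. All hypotheses of Theorem 1 therefore hold at $p$. But $e^y$ is transcendental, so the graph over $\operatorname{Re}y<0$ lies in no two-dimensional algebraic variety.

## 5. Proof of Theorem 2

The next lemma condenses the arguments with Baire's theorem and Taylor coefficients used in [SS, Section 5].

**Lemma 5.1.** *Let $g(s,t)=\sum_l g_l(s)t^l$ be holomorphic on the product of a ball $B$ and a disc centered at $0$. Let $K\supset\mathbb C$ be any field of meromorphic functions on $B$ that contains all $g_l$. Then $g(s,\cdot)$ is algebraic for every $s\in B$ if and only if $g$ is algebraic over $K(t)$.*

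*Proof.* For $r\ge1$, form the matrix whose columns list the Taylor coefficients in $t$ of the functions $t^ig^j$, $0\le i,j\le r$. Its entries are polynomials in the $g_l$. Let $B_r\subset B$ be the analytic set where all its minors of order $(r+1)^2$ vanish.

The function $g(s,\cdot)$ is algebraic exactly when $s$ lies in some $B_r$. The function $g$ is algebraic over $K(t)$ exactly when the columns are dependent over $K$ for some $r$, that is, when some $B_r$ equals $B$. By Baire's theorem, the $B_r$ cover $B$ if and only if one of them equals $B$. ∎

Shrink $D$ so that the parameters $(c,t)$ of each family form an algebraic coordinate system on it.

We first check that all derivatives of $f$ in such a system are algebraic along the curves of that family. Work locally, and let $K$ be the field of all meromorphic functions of $c$ on a ball. By Lemma 5.1, $f$ is algebraic over $K(t)$. Differentiating its minimal equation shows that the field $K(t,f)$ is stable under the coordinate derivatives. So all derivatives of $f$ are algebraic over $K(t)$, and the converse part of Lemma 5.1 gives the claim.

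Now take a manifold $S\subset D$ of maximal dimension that is admissible for $f$, parametrized by $\gamma$. Suppose that $\dim S<n$. By general position, the curve of some family is not tangent to $S$ at a point $\gamma(s_0)$. In the coordinates of this family, let $e=\partial/\partial t$ and define $\tilde\gamma$ by (4.2). For each $\alpha$, the function
$$
g(s,\lambda)=(\partial^\alpha f)(\gamma(s)+\lambda e)
=\sum_{l\ge0}\frac{\lambda^l}{l!}\,(\partial_t^l\partial^\alpha f)(\gamma(s))
$$
is algebraic in $\lambda$ by the preceding paragraph. Its Taylor coefficients are algebraic in $s$, because $S$ is admissible. Apply Lemma 5.1 with the field $K$ that they generate over $\mathbb C(s)$. Then $g$ is algebraic over $K(\lambda)$, hence over $\mathbb C(s,\lambda)$.

Thus $\tilde\gamma$ parametrizes an admissible manifold of larger dimension, a contradiction. Therefore $S$ is open and $f$ is algebraic. ∎
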